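\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\def\q{\texttt{q}}

\title{Big bangs, bounces and a de Sitter origin\\ in a Walecka-type cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat Robertson-Walker solutions of a Walecka-type model, with fermionic, scalar and vector sources, are classified for all initial data. The fermionic potential is any positive combination of powers of $\overline\psi\psi$ with exponents between $0$ and $2$. It is proved that each end of each solution is a stiff singularity, an infinitely diluted state, or a de Sitter regime with Hubble rate $(m_b/3)\sqrt{1-\beta}$. Here $m_b$ is the scalar mass and $\beta$ is the ratio of vector repulsion to scalar attraction. For $\beta\ge1$ every expanding universe starts at a big bang, while for $\beta<1$ all nine combinations of past and future occur. An ever expanding universe which begins accelerated, decelerates, and ends with $p/\rho$ bounded below $-1/3$ by a fixed margin exists if and only if $\beta<1$ and the smallest exponent is less than $2/3$. Its first era then has infinitely many e-folds, and its matter era can be arbitrarily long.
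\end{abstract}

\section{Introduction}

Supernova observations indicate that the cosmic expansion is speeding up \cite{sn}, and a much earlier accelerated period is postulated by inflation. Among the sources proposed for these two periods are classical fermionic fields with self-interaction \cite{spinor,AG}, possibly coupled to a scalar field by a Yukawa term \cite{yuk}. Ribas, Zambianchi, Devecchi and Kremer \cite{RZDK} added a massive vector field, in analogy with Walecka's theory of nuclear matter \cite{wal}. For the potential $(\overline\psi\psi)^{1/2}$ and a few values of the couplings, they integrated the equations forward from one initial instant and found an accelerated-decelerated-accelerated sequence. They also noted how difficult it is to locate parameters and data with this behavior.

Other studies of Yukawa cosmologies have used numerical integration with a tachyonic scalar \cite{tach}, reconstruction from a prescribed expansion \cite{CL}, or a Fermi gas on a fixed background \cite{dom}. Particular exact solutions were given in \cite{raz}. One of them is a de Sitter solution, for which the reconstructed potentials contain the vacuum energy $3H^2$. Spinor bounces are known to follow from self-interactions of negative energy or from spatial curvature \cite{AG,bounce}. Global theorems are available for a massive scalar field alone \cite{scalar}, and for a scalar field with a perfect fluid, either uncoupled or coupled by friction \cite{alho}. Those theorems rely on non-negative energy densities. They do not cover the Yukawa energy, which has no definite sign and can reverse the expansion. We know of no global classification for the Walecka-type model.

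In this work we give such a classification, and we replace the numerical search of \cite{RZDK} by a necessary and sufficient condition that concerns the whole history of the universe. We find a de Sitter origin that needs no vacuum energy and whose Hubble rate is independent of the fermionic potential. We also show that the particular solutions of \cite{RZDK} do not have this origin: they come from a decelerated big bang. The use of monotone functions and of a regularized state space follows the dynamical systems approach to cosmology \cite{WE,alho}.

\section{The Walecka-type model}

We use reduced Planck units. The sources are:
\begin{enumerate}
\item[(\textbf{a})] a classical spinor $\psi$ with potential
\begin{equation}\label{V}
V(s)=\sum_{j=1}^{\ell}\xi_js^{n_j},\qquad s=\overline\psi\psi>0,\qquad \xi_j>0,
\end{equation}
where $0<n=n_1<\dots<n_\ell<2$. One term gives the model of \cite{RZDK}, and a term with $n_j=1$ is a Dirac mass;
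\item[(\textbf{b})] a scalar field $\phi$ of mass $m_b>0$;
\item[(\textbf{c})] a vector field $A_\mu$ of mass $m_v>0$, which enters the spinor covariant derivative $D_\mu$ with coupling $\q\ne0$;
\item[(\textbf{d})] a Yukawa term with coupling $\lambda\neq0$. Changing the sign of $\phi$ if necessary, we take $\lambda>0$.
\end{enumerate}
The action is
\begin{align}
\int\!\sqrt{-g}\,d^4x\Big\{&\frac R2+\frac i2\left[\overline\psi\Gamma^\mu D_\mu\psi-(D_\mu\overline\psi)\Gamma^\mu\psi\right]-V-\lambda\phi\overline\psi\psi\nonumber\\
&+\frac12\partial^\mu\phi\partial_\mu\phi-\frac12m_b^2\phi^2-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12m_v^2A_\mu A^\mu\Big\}.
\end{align}
Take $ds^2=dt^2-a(t)^2d\mathbf{x}^2$, $H=\dot a/a$, homogeneous fields and $A_\mu=(A_0,0,0,0)$. The Dirac equation
\[
\dot\psi+\tfrac32H\psi+i\left[\q A_0+(dV/ds+\lambda\phi)\gamma^0\right]\psi=0
\]
gives $s=C/a^3$ and $\overline\psi\gamma^0\psi=C'/a^3$, with constants $C'\ge C>0$, and the vector equation gives $A_0=\q C'/(m_v^2a^3)$. As in \cite{RZDK}, there remain
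\begin{equation}\label{field}
\ddot\phi+3H\dot\phi+m_b^2\phi+\lambda s=0,\qquad 3H^2=\rho,\qquad \frac{\ddot a}a=-\frac{\rho+3p}6,
\end{equation}
with
\begin{align}
\rho&=\frac12\dot\phi^2+\frac12m_b^2\phi^2+\lambda\phi s+\frac{\q^2C'^2}{2m_v^2a^6}+V,\\
p&=\frac12\dot\phi^2-\frac12m_b^2\phi^2+\frac{\q^2C'^2}{2m_v^2a^6}+s\frac{dV}{ds}-V.
\end{align}
We write $w=p/\rho$. The decisive parameter will be
\begin{equation}\label{beta}
\beta=\frac{\q^2C'^2/m_v^2}{\lambda^2C^2/m_b^2}>0 .
\end{equation}
For $C'=C$, the inequality $\beta<1$ is the familiar statement of nuclear mean field theory that the scalar attraction exceeds the vector repulsion.

From now on time is measured in units of $1/m_b$ and dots refer to this time, while $H$, $\rho$ and $p$ keep their meaning. We introduce
\begin{equation}
v=\frac{m_b^2a^3}{\lambda C},\quad u=\dot v,\quad h=\frac uv=\frac{3H}{m_b},\quad P=v\dot\phi,\quad Q=1+v\phi,
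\end{equation}
and
\begin{equation}
G(v)=\frac{2v^2V}{m_b^2}=\sum_jg_jv^{2-n_j},\qquad K(v)=\frac v2\frac{dG}{dv},
\end{equation}
where $g_j>0$. Both $G$ and $K$ increase from $0$ to $\infty$, and $K<G$. Equations (\ref{field}) become
\begin{equation}\label{sys}
\dot v=u,\quad \dot P=-Q,\quad \dot Q=P+h(Q-1),\quad \dot u=\frac{3}{2v}\left[Q(Q-1)+K\right],
\end{equation}
subject to the Friedmann constraint
\begin{equation}\label{con}
\frac23u^2=E+G-1+\beta,\qquad E=P^2+Q^2 .
\end{equation}
The constraint is preserved by (\ref{sys}) and defines, for $v>0$, a smooth three-dimensional state space. The pressure is given by
\begin{equation}\label{pres}
2v^2p/m_b^2=P^2-(Q-1)^2+\beta+G-2K .
\end{equation}
The system is invariant under the time reversal $(t,P,u)\to(-t,-P,-u)$. Three further properties will be used.

First, direct differentiation gives the virial-type identity
\begin{equation}\label{W}
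W=\frac23u+\phi P,\qquad \dot W=\frac{P^2+K}{v}>0 ,
\end{equation}
which holds during both expansion and contraction.

Second, $\dot E=2hQ(Q-1)$. For $u\ge0$ the growth rate of $\sqrt E$ is therefore at most $h(1+\sqrt E)$, so that
\begin{equation}\label{mon}
(1+\sqrt E)/v\quad\hbox{is non-increasing while } u\ge0 .
\end{equation}
Hence $\phi$, $\dot\phi$ and $h$ stay bounded towards the future during an expansion, and a solution cannot cease to exist while it expands.

Third, put
\[
c=\left(\frac23+\frac1\beta\right)^{1/2},\qquad Y=|Q-1|+cv .
\]
Consider a closed time interval on which $u^2\ge\beta$, and label by $1$ the endpoint at which $v$ is largest. By (\ref{con}) we have $P^2\le c^2u^2$, that is,
\begin{equation}\label{lip}
\left|\frac{d\phi}{d\ln v}\right|=\left|\frac Pu\right|\le c .
\end{equation}
With $\sigma=v/v_1\le1$ it follows that
\begin{equation}\label{Qb}
|Q-1|\le\sigma\left(|Q_1-1|+cv_1\ln\frac1\sigma\right)\le Y_1,\qquad \int|Q-1|\frac{dv}v\le Y_1 .
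\end{equation}
Since $d(\frac23u^2)/d\ln v=2Q(Q-1)+2K$, the total variation of $\frac23u^2$ on the interval obeys
\begin{equation}\label{var}
\mathrm{Var}\left(\tfrac23u^2\right)\le2Y_1(1+Y_1)+G(v_1).
\end{equation}

\section{Cosmological results}

All solutions are taken on their maximal time interval. We distinguish three kinds of future end $t\to T$.
\begin{enumerate}
\item[(\textbf{S})] \emph{Stiff singularity.} $T$ is finite, $v\to0$, $Q\to1$, $P$ converges and $u$ has a finite negative limit. Thus $a\sim\mathrm{const}\,(T-t)^{1/3}$ and $w\to1$.
\item[(\textbf{D})] \emph{De Sitter end.} $T=\infty$, $a\to0$, $Q\to0$ and, with $k=\min\{1,2-n_\ell\}$,
\begin{equation}\label{dS}
H=-H_*+O(a^{3k}),\quad \dot H=O(a^{3k}),\quad H_*=\frac{m_b}3\sqrt{1-\beta}>0 .
\end{equation}
Thus $w\to-1$.
\item[(\textbf{F})] \emph{Full dilution.} $T=\infty$, $a\to\infty$, $\phi\to0$ and, for a constant $M\ge0$,
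\begin{equation}\label{late}
3H^2=V+\frac{M+o(1)}{a^3}.
\end{equation}
If $n<1$, then $w\to n-1$ and $a\sim\mathrm{const}\,t^{2/(3n)}$.
\end{enumerate}
Past ends are defined by time reversal. A past S is a big bang, a past D is an expansion with $H\to H_*$ as $t\to-\infty$, and a past F is a contraction from infinite volume. The results are the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Each end of each solution is of type S, D or F, and D requires $\beta<1$. The initial data with a given end of type S or F form an open set, and those with an end of type D form a closed set of measure zero. Every solution has finitely many bounces and recollapses; in particular, none is static or cyclic.}

\medskip\noindent\textbf{Theorem 2.} \emph{If $\beta\ge1$, every solution expands monotonically from S to F, up to time reversal. If $\beta<1$, each of the nine pairs of past and future types occurs.}

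\medskip\noindent\textbf{Theorem 3.} \emph{There is a solution with $H>0$ at all times, $\ddot a>0$ at all sufficiently early times, $\ddot a<0$ at some later time, and $\limsup w<-1/3$ in the future, if and only if}
\begin{equation}\label{crit}
\beta<1\qquad\hbox{and}\qquad n<2/3 .
\end{equation}
\emph{If (\ref{crit}) holds, then for any $N,\delta>0$ this solution can be chosen to run from D to F through a matter era of $N$ e-folds, in which $\rho a^3$ varies by a factor less than $1+\delta$. There is also a nonempty open set of causally geodesically complete solutions with exactly one bounce, followed by such a matter era and by eternal acceleration.}

\medskip
We begin with Theorem 1, for which it suffices to treat the future.

\medskip\noindent\emph{Singular ends.} Consider the open set
\[
\mathcal S=\left\{u<0,\ \ \tfrac23(u^2-\beta)>2Y(1+Y)+G\right\}.
\]
By (\ref{var}), a solution that enters $\mathcal S$ keeps $u<-\sqrt\beta$ and remains bounded, so it reaches $v=0$ in finite time. Then $Q\to1$ by (\ref{Qb}), $u$ converges by (\ref{var}), and $P$ converges because $\dot P=-Q$. The end is S. Conversely, at an end S we have $Y\to0$ and $\lim u^2\ge3\beta/2$, so the solution enters $\mathcal S$. We denote by $\mathcal S^-$ the time reverse of $\mathcal S$. A point of $\mathcal S^-$ has a past S, along which $u>0$.

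\medskip\noindent\emph{Diluted ends.} In the open set $\mathcal F=\{u>0,\ G>1\}$ the constraint gives $u^2>3\beta/2$. A solution that enters $\mathcal F$ stays there, and by (\ref{mon}) it has $T=\infty$ and $v\to\infty$. Let $r=(\phi^2+\dot\phi^2)^{1/2}$ and $\mu=\sqrt{3/2}$. Since $|r-\sqrt E/v|\le1/v$, (\ref{mon}) shows that $r$ has a limit $r_\infty$, and $h\to\mu r_\infty$. If $r_\infty$ were positive, the equation
\begin{equation}\label{KG}
\ddot\phi+h\dot\phi+\phi=-1/v
\end{equation}
would describe an oscillator with a positive limiting damping and a vanishing force, which implies $r\to0$. Hence $r\to0$ and $h\to0$.

Once $G\ge3$ we have $|Q(Q-1)+K|\le2E+\frac14+G\le\frac43u^2$, so $|\dot h|\le3h^2$. Define $J=(E+hPQ)/v$. From (\ref{sys}),
\[
\dot J=(\dot hPQ-2hQ-h^2P)/v .
\]
For $h\le1$ we have $E\le2vJ$, and therefore
\begin{equation}\label{J}
\left|\frac{d}{dt}\ln(1+J)\right|\le3h^2+\frac{3h}{\sqrt v}=3\left(h+\frac1{\sqrt v}\right)\frac{d\ln v}{dt}.
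\end{equation}
As $h\to0$, this gives $J=O(v^{1/2})$. By (\ref{con}), $h$ is then bounded by a negative power of $v$, so the right side of (\ref{J}) is integrable. Thus $J$ and $E/v$ converge, which is (\ref{late}). If $n<1$, the term $G\sim g_1v^{2-n}$ dominates $E=O(v)$, and (\ref{con}) and (\ref{pres}) give the stated behavior of $a$ and $w$. Hence the end is F exactly when the solution enters $\mathcal F$.

\medskip\noindent\emph{The remaining solutions converge.} Suppose that for $t\ge t_0$ a solution enters neither $\mathcal S$ nor $\mathcal F$. Then $v$ is bounded above. To bound $u$, take any time at which $u^2>\beta$.

If $u<0$, go back to the last time $t_1$ at which $u^2=\beta$, or to $t_1=t_0$ if there is none. If $u>0$, go forward to the first time $t_1$ at which $u^2=\beta$. This time exists, since otherwise (\ref{mon}) would give $T=\infty$ and $v\to\infty$. In both cases $v$ is largest at $t_1$, and by (\ref{con}) the values $|u_1|$ and $Y_1$ have bounds independent of the time chosen. Now (\ref{var}) bounds $u$, and (\ref{con}) bounds $P$ and $Q$.

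Introduce the time $\eta$ by $d\eta=dt/v$, with derivatives denoted by primes:
\begin{equation}\label{reg}
v'=uv,\quad P'=-vQ,\quad Q'=vP+u(Q-1),\quad u'=\tfrac32[Q(Q-1)+K].
\end{equation}
If we adjoin the variables $G_j=g_jv^{2-n_j}$, which obey $G_j'=(2-n_j)uG_j$, this system is polynomial. It extends to the boundary $v=G_j=0$, on which
\begin{equation}\label{bdy}
P'=0,\qquad (u\pm\mu Q)'=\pm\mu(Q-1)(u\pm\mu Q).
\end{equation}
Our bounded solution exists for all large $\eta$, and its limit set $\Omega$ is compact, connected and invariant. If $\Omega$ contained a point with $v>0$, the monotone function $W$ would be constant on the orbit of that point, contrary to (\ref{W}). Hence $v\to0$.

No point of $\Omega$ has $Q=1$. At such a point $Y=0$ and $u^2\ge3\beta/2$, so the solution would lie in $\mathcal S$ or in $\mathcal S^-$ at arbitrarily late times. The first case was excluded. In the second, $u$ would be positive at all times, contrary to $v\to0$.

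Thus $Q-1$ has one sign on $\Omega$ and is bounded away from zero. Orbits in $\Omega$ are bounded in both time directions, so (\ref{bdy}) forces $u=Q=0$ on $\Omega$. By the constraint and connectedness,
\begin{equation}\label{lim}
(v,P,Q,u)\to(0,P_\infty,0,0),\qquad P_\infty^2=1-\beta .
\end{equation}

\medskip\noindent\emph{The limit is de Sitter.} To find the ratio $h=u/v$ we use a standard property of linear systems near a saddle. Along a solution obeying (\ref{lim}), let
\begin{equation}\label{lin}
z'=L(\eta)z+b(\eta),\qquad L\to\begin{pmatrix}0&-1\\-3/2&0\end{pmatrix},
\end{equation}
and suppose that $z$ is bounded by some power of $1/v$. Then
\begin{equation}\label{per}
b=O(v^\alpha)\quad\hbox{implies}\quad z=O(v^\alpha).
\end{equation}
Indeed, replacing $z$ by $z/v^\alpha$ changes $L$ by $-\alpha u\to0$, so we may take $\alpha=0$. Let $z_\pm$ be the components along the eigenvectors of the limit matrix, and $Z=\max|z_\pm|$. At late times $|z_\pm'\mp\mu z_\pm|\le\mu Z/2+\mu Z_0/4$ for some constant $Z_0>0$. When $Z>Z_0$, this gives $|z_+|'\ge\mu Z/4$ if $|z_+|=Z$, and $|z_-|'\le-\mu Z/4$ if $|z_-|=Z$. The first situation would persist and produce exponential growth, which is impossible because $(\ln v)'\to0$. So $Z$ decreases whenever it exceeds $Z_0$, and (\ref{per}) follows.

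For small $v$ let $B=\frac12(1-\sqrt{1-4K})$, so that $B(1-B)=K$, and let $\widetilde B=v\,dB/dv$. The functions $B$, $\widetilde B$ and $v\,d\widetilde B/dv$ are $O(v^k)$. By (\ref{reg}), equation (\ref{lin}) holds with
\[
z=\begin{pmatrix}(Q-B)/v\\h\end{pmatrix},\quad
L=\begin{pmatrix}-u&-(1-Q+\widetilde B)\\-\frac32(1-Q-B)&-u\end{pmatrix},\quad
b=\begin{pmatrix}P\\0\end{pmatrix}.
\]
We apply (\ref{per}) three times.

First, $b=O(1)$ gives $z=O(1)$, so $u=O(v)$ and $Q=O(v^k)$. Since $G/v^2\to\infty$, the constraint $1-\beta=E+G-\frac23u^2$ shows that $\beta<1$ and $P=P_\infty+O(v^k)$.

Second, $z-(0,P_\infty)^T$ solves (\ref{lin}) with the source $b+L(0,P_\infty)^T=O(v^k)$. Hence $h=P_\infty+O(v^k)$ and $z'=O(v^k)$.

Third, $\dot z=z'/v$ satisfies
\[
(\dot z)'=(L-u)\dot z+\dot Lz+\dot b .
\]
The derivatives $\dot P=-Q$, $\dot Q=P-h+hQ$, $\dot u=h'+uh$, and those of $B$ and $\widetilde B$, are all $O(v^k)$. Hence $\dot h=O(v^k)$.

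Since $h=d\ln v/dt$ is bounded and $v\to0$, we have $T=\infty$ and $P_\infty=-\sqrt{1-\beta}$. This proves (\ref{dS}), so the three types exhaust all possibilities.

The types S and F are open because $\mathcal S$ and $\mathcal F$ are, and so D is closed. Near the point (\ref{lim}) we eliminate $P$ by the constraint. The linearization of (\ref{reg}) has eigenvalues $\pm\mu$ for the coordinates $\zeta_\pm=u-P_\infty v\mp\mu(Q-K)$, and zero for $v$ and $G_j$. By the center-stable manifold theorem \cite{shub}, all forward orbits that remain near this point lie on a $C^1$ graph $\zeta_+=f(\zeta_-,v,G_j)$. On setting $G_j=g_jv^{2-n_j}$ we get a surface in the state space. The data of type D lie in countably many preimages of this surface under the flow, so they have measure zero. Finally, $u$ is analytic in $t$ and nonzero near both ends, so it has finitely many zeros. Theorem 1 is proved.

\medskip\noindent\emph{The possible histories.} For $\beta\ge1$ the constraint forbids $u=0$, and the first part of Theorem 2 follows from Theorem 1. Let now $\beta<1$ and $\epsilon=\sqrt{1-\beta}$.

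Suppose that a solution has $Q=-1$, $u>0$ and $v=v_1$ at some time. There $u^2>\beta$ and $\phi=-2/v_1$. As long as $u^2\ge\beta$, inequality (\ref{lip}) gives
\begin{equation}\label{launch}
\phi\le-\frac1{v_1}\qquad\hbox{for}\qquad v_1\le v\le v_2=v_1\exp\frac1{cv_1}.
\end{equation}
In this range $Q\le0$ and $\dot u>0$, so the condition $u^2\ge\beta$ persists up to $v=v_2$. If $v_1$ is small, $G(v_2)>1$. Hence a solution that meets $Q=-1$ with $u>0$ and small $v$ expands forever and has a future F. Likewise, meeting $Q=-1$ with $u<0$ and small $v$ implies a past F.

On the boundary $v=0$, $P$ is constant and the orbits lie on the hyperbolas
\[
\tfrac23u^2-Q^2=P^2-\epsilon^2,\qquad\hbox{with}\qquad Q'=u(Q-1).
\]
In the region $Q<1$ we need three of them. For $P^2>\epsilon^2$, the \emph{upper} branch has $u>0$, comes from $Q=1$ and crosses $Q=-1$. For $P^2<\epsilon^2$, the \emph{left} branch has $Q<0$ and crosses $Q=-1$ twice, first with $u<0$ and then with $u>0$. Also for $P^2<\epsilon^2$, the \emph{right} branch comes from $Q=1$ with $u>0$ and returns to $Q=1$ with $u<0$. The crossings of $Q=-1$ are transversal, and near $Q=1$ the strict inequalities defining $\mathcal S$ or $\mathcal S^-$ hold. By continuous dependence on finite intervals of $\eta$, nearby solutions with small $v>0$ make the same crossings and enter the same sets. Consider three families of data.
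\begin{enumerate}
\item[(\textbf{i})] Take $Q=-1$, $u>0$, a small $v=v_1$, and $\epsilon/2\le P\le2\epsilon$. All these data have a future F. For $P=2\epsilon$ the solution follows the upper branch, so it has a past S with $u>0$ throughout. For $P=\epsilon/2$ it follows the left branch and has a past F. An interval is not a union of two disjoint nonempty open sets, so some intermediate value has a past D.
\item[(\textbf{ii})] Take the same data, but with $Q<1$ fixed close to $1$. Since $\frac23(u^2-\beta)\ge Q^2-1+\beta/3$, they lie in $\mathcal S^-$ for small $v_1$ and have a past S. The future is F for $P=2\epsilon$ (upper branch) and S for $P=\epsilon/2$ (right branch). Some intermediate value has a future D.
\item[(\textbf{iii})] Take the time-symmetric data $P=u=0$, $G(v)=\epsilon^2-Q^2$, $0\le Q<\epsilon$. For $Q$ close to $\epsilon$ the solution follows the right branch and has a future S. For $Q=0$ we have $\dot u>0$, and afterwards $G>\epsilon^2$ prevents $u$ from vanishing, so the future is F. Some intermediate value has a future D, and by symmetry a past D.
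\end{enumerate}
We have obtained the pairs SF, FF, DF, SS, SD and DD. Time reversal supplies the other three, and Theorem 2 is proved.

\medskip\noindent\emph{The accelerated-decelerated-accelerated sequence.} A solution with $H>0$ at all times has a future F and a past S or D. A past S is decelerated, so acceleration at all early times requires D, and hence $\beta<1$. If $\limsup w<-1/3$, the relation $d\ln\dot a/d\ln a=-(1+3w)/2$ gives $\dot a\to\infty$. By (\ref{late}) this requires $n<2/3$. Thus (\ref{crit}) is necessary.

For sufficiency we first show that family (i) contains a solution with a past D that never stops expanding. Let $\mathcal A$ be the set of values of $P$ for which the past is S and $u>0$ throughout. It is relatively open, contains $2\epsilon$ and does not contain $\epsilon/2$. The solution with $P=\inf\mathcal A$ is therefore not in $\mathcal A$, but by continuity it has $u\ge0$, and so $v\le v_1$, in its whole past.

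For small $v_1$ its initial value $W=\frac23u-2P/v_1$ is negative. By (\ref{W}), $\phi P\le W<0$ at all earlier times, so $P$ stays positive. Suppose that $u$ vanished at one of these times. This would be a minimum, with $\dot u=0$ and $\ddot u\ge0$. The constraint would give $|Q|<\epsilon$, and $\dot u=0$ would give
\[
Q=\frac K{1-Q}\le\frac{K(v_1)}{1-\epsilon}<\frac12
\]
for small $v_1$. But then $\ddot u=3(2Q-1)P/(2v)<0$, a contradiction. Hence $u>0$ throughout. The past is not F, and it is not S because the solution is not in $\mathcal A$. It is therefore D.

Next we show that all solutions of family (i) have a long matter era when $v_1$ is small. By (\ref{launch}), $r>1$ at $v=v_2$. Since $r\to0$, there is a later time $t_2$ at which $r=1$. For $\tau=t-t_2\ge0$ we have $v\ge v_2$, and $v_2\to\infty$ as $v_1\to0$. Moreover,
\[
h^2=\tfrac32\left[r^2+2\phi/v+(\beta+G)/v^2\right].
\]
By Gronwall's inequality, on any bounded interval of $\tau$ the solution of (\ref{KG}) is then uniformly close to the solution with the same data of
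\[
\ddot\phi+h\dot\phi+\phi=0,\qquad h=\mu r,\qquad r(0)=1 .
\]
This is the free massive scalar field, whose dust-like behavior is well known \cite{scalar}. We recall the argument because we need uniformity in the initial phase. With $\phi=r\sin\theta$ and $\dot\phi=r\cos\theta$,
\[
\frac{d}{d\tau}\frac1h=\cos^2\theta,\qquad \dot\theta=1+h\sin\theta\cos\theta .
\]
Here $h\le\mu$ and $|\dot\theta-1|\le\mu/2<1$, so $1/h$ grows at least linearly. Writing $d\tau=d\theta+O(h)d\tau$ in the first equation gives $1/h=\tau/2+O(\ln\tau)$. Hence $a\to\infty$ and $\ln(h^2a^3/a(t_2)^3)$ converges, uniformly in $\theta(0)$.

We can therefore fix an interval of $\tau$ on which every limiting solution expands by more than $N$ e-folds while $\rho a^3$ varies by a factor less than $1+\delta/2$. For small $v_1$ the solutions of family (i) have the required matter era on that interval. Increasing $N$ if necessary, we may assume $e^N>1+\delta$. Then $\dot a^2\propto\rho a^2$ has a net decrease, so $\ddot a<0$ somewhere in the interval. Finally $w\to n-1<-1/3$ in the future.

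The solution of family (i) with $P=\epsilon/2$ has the same matter era and final acceleration, and both its ends are F. Between its two crossings of $Q=-1$ along the left branch we have $Q<0$ and $\dot u>0$, and outside them $u\neq0$. It thus has exactly one bounce. All these properties persist under small changes of the data. Since $t$ covers the real line and $a$ has a positive minimum, the integrals $\int a\,dt$ and $\int a(1+a^2)^{-1/2}dt$ diverge at both ends, so all causal geodesics are complete. Theorem 3 is proved.

For a single power $V=\xi s^n$, the criterion (\ref{crit}) is valid for every $n>0$. Indeed, if $n\ge2$, then $G$ and $K$ are bounded during expansion. Eternal acceleration would give $u\to\infty$ and $\dot h=O(h^2)$. The argument leading to (\ref{J}) would then yield $E=O(v)$, hence $\dot a\to0$, which is a contradiction.

\medskip\noindent\emph{Nature of the first era.} In a past D the scalar field follows the minimum $\phi=-\lambda s/m_b^2$ of its effective potential. At order $a^{-6}$ the energy density is proportional to
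\[
h^2+1-2+\beta ,
\]
where the four terms come from the scalar kinetic energy, the scalar mass, the Yukawa coupling and the vector field. Their cancellation fixes $H_*$, with no reference to $V$. The curvature invariants tend to their de Sitter values. If $n_\ell<4/3$, (\ref{dS}) also gives $\dot H/a^2\to0$. Convergence of this ratio is the criterion of \cite{YQ} for the absence of a parallelly propagated curvature singularity along null geodesics. These geodesics are nevertheless past incomplete, as in the flat chart of de Sitter space, and the individual matter fields diverge.

An exact past D is exceptional, by Theorem 1. By continuous dependence, however, an open set of data follows the solution of Theorem 3 through any prescribed number of de Sitter e-folds and through its matter era, and has the same final acceleration.

\medskip\noindent\emph{The solutions of \cite{RZDK}.} In the original units, these have $n=1/2$ and initial values $a=\rho=1$, $\phi=10^{-4}$, $d\phi/dt=10^{-2}$. The constants are $C_1=\lambda C\in\{2,2.5\}$, $C_2=m_b^2=10^{-8}$, $C_3=2\q^2C'^2/m_v^2\in\{0.1,0.2\}$ and $C_4=\xi C^{1/2}<1$. Thus $\beta=C_2C_3/(2C_1^2)<1$, and (\ref{crit}) holds. Labelling initial values by $0$, we have $v_0=C_2/C_1$ and
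\[
Y_0=v_0\phi_0+\left(\tfrac23v_0^2+2C_2/C_3\right)^{1/2}<10^{-3}.
\]
Follow such a solution into the past. While $u^2\ge\beta$, (\ref{Qb}) gives $|Q-1|<1$, so $P\ge P_0>0$ and $\phi\le\phi_0$. Then $dE/dv=2Q\phi\le2\phi_0(1+v\phi_0)$, which gives
\[
E\ge E_0-(Q_0^2-1)=1+P_0^2>1 .
\]
Hence $u^2>3\beta/2$ persists, and the past is a big bang. With $y=Q-1$ we have
\[
v^2(\rho+3p)/m_b^2=(2P^2+y-y^2)+2\beta-G/4 .
\]
The bracket is non-negative for $0\le y<1$. For $-1<y<0$ it exceeds $-3y(1+y)>0$, because $E>1$. Acceleration before the initial instant therefore requires $G>8\beta$, that is, $a^{9/2}>2C_3/C_4>0.2$. So fewer than $0.36$ e-folds of accelerated expansion precede that instant. By Theorem 3, the same couplings with other initial data give infinitely many.

\section{Conclusions}

We have determined how every flat Robertson-Walker solution of the Walecka-type model with potential (\ref{V}) begins and ends. When the vector repulsion is at least as strong as the scalar attraction, an expanding universe must start at a decelerated big bang. When the attraction prevails, bounces and recollapses appear, and so does a de Sitter origin at the threshold between big bangs and bounces. The two accelerated eras of a complete expanding history have independent causes. The first is set by the meson masses and couplings through $H_*$, and the last by the lowest power in the fermionic potential.

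The matter era constructed here is carried by scalar oscillations, so it is decelerated on average while $\ddot a$ changes sign within each oscillation. The analysis is classical and homogeneous. The de Sitter origin and the bounces rely on a negative Yukawa energy, and the former involves unbounded field values. Their behavior under inhomogeneous perturbations and quantum corrections is not addressed by our results.

\begin{thebibliography}{99}

\bibitem{sn} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).

\bibitem{spinor} B. Saha, Phys. Rev. D {\bf 64}, 123501 (2001); M. O. Ribas, F. P. Devecchi and G. M. Kremer, Phys. Rev. D {\bf 72}, 123502 (2005).

\bibitem{AG} C. Armend\'ariz-Pic\'on and P. B. Greene, Gen. Relativ. Gravit. {\bf 35}, 1637 (2003).

\bibitem{yuk} M. O. Ribas, F. P. Devecchi and G. M. Kremer, Europhys. Lett. {\bf 93}, 19002 (2011).

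\bibitem{RZDK} M. O. Ribas, P. Zambianchi Jr., F. P. Devecchi and G. M. Kremer, {\it Fermions in a Walecka-type cosmology}, arXiv:1201.2901.

\bibitem{wal} J. D. Walecka, Ann. Phys. {\bf 83}, 491 (1974).

\bibitem{tach} M. O. Ribas, F. P. Devecchi and G. M. Kremer, arXiv:1602.06874.

\bibitem{CL} S. Chakrabarti and A. Lahiri, arXiv:2204.14231.

\bibitem{dom} G. Dom\`enech and M. Sasaki, arXiv:2104.05271; G. Dom\`enech and P. Giannadakis, arXiv:2606.28246.

\bibitem{raz} O. Razina, Y. Myrzakulov, N. Serikbayev, S. Myrzakul, G. Nugmanova and R. Myrzakulov, arXiv:1101.0729.

\bibitem{bounce} F. Finster and C. Hainzl, arXiv:1101.1872; S. Farnsworth, J.-L. Lehners and T. Qiu, arXiv:1709.03171.

\bibitem{scalar} V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B {\bf 155}, 232 (1985); A. D. Rendall, Class. Quantum Grav. {\bf 24}, 667 (2007).

\bibitem{alho} A. Alho, J. Hell and C. Uggla, arXiv:1503.06994; A. Alho, V. Bessa and F. C. Mena, arXiv:2212.02942.

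\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), {\it Dynamical Systems in Cosmology} (Cambridge University Press, Cambridge, 1997).

\bibitem{shub} M. Shub, {\it Global Stability of Dynamical Systems} (Springer, New York, 1987), Theorem III.7, applied to the time-one map.

\bibitem{YQ} D. Yoshida and J. Quintin, arXiv:1803.07085.

\end{thebibliography}
\end{document}
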